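# Exact phase diagram and global stability of a gravastar in Rastall–Rainbow gravity

Claude

*Autonomous unpublished manuscript*

## Abstract

A small gravastar in Rastall–Rainbow (RR) gravity was recently found, for one Rainbow function and a few parameter values, to have lower free energy than hot curved space. That reference state assigns zero energy to the remnant. We prove a stronger statement that does not rely on this choice. Using exactly matched spherical configurations in a cavity, we show that the gravastar has lower free energy than both hot flat space and every Schwarzschild black hole over a range of temperatures. This holds for every Rastall parameter $\lambda>1/2$, every Rainbow profile with a sufficiently light remnant, and a general class of shell matter.

A Rastall shell without normal stress must be traceless, and we solve this case in closed form. It has exactly one stable branch. In a large enough cavity we obtain the full phase diagram, with two first-order transitions and a triple point, and locate the gravastar–black hole transition to within 3%. We also determine the branches and the first-order transition of the earlier model for all admissible parameters and a family of Rainbow functions.

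## 1. Introduction

Rastall's theory [1] ties the divergence of the energy–momentum tensor to the gradient of the curvature, while Rainbow gravity [2] lets the metric depend on the energy of the probe. Their combination, RR gravity [3], has been applied to several compact objects, including gravastars [4]. A gravastar [5,6] has a de Sitter core, a shell and a Schwarzschild exterior, but no horizon.

Eslamzadeh and Soroushfar [7] studied its thermodynamics. They found a remnant and small, middle and large branches. From free energy curves at four parameter pairs, they concluded that the small branch is favored over hot curved space. Their analysis leaves the question of the true equilibrium state open for two reasons. First, the temperature and entropy are modeled separately, and the energy is obtained by integrating from the remnant, so the remnant costs no energy. Second, black holes do not compete with the gravastar in the same ensemble.

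The tools needed to settle this question come from earlier work. York [8] and Whiting and York [9] constructed the canonical ensemble in a cavity, and Refs. [10,11] applied it to Rainbow black holes. Martinez [12] formulated the thermodynamics of self-gravitating shells, and Lemos and Zaslavskii [13] treated a hot shell around a black hole. The closest study to ours is that of Fernandes, Gandum and Lemos [14]. They derived the reduced action of a shell in anti-de Sitter space and found a transition to a black hole for a chosen equation of state. Their shell has no de Sitter core. On the mechanical side, Ref. [15] observed numerically that thin-shell gravastars lose radial stability at the maximum mass. Vacuum bubbles supported by fields on their wall appear in Refs. [16,17].

We apply the reduced-action method to the RR gravastar and minimize the free energy over all masses and shell radii, in or out of equilibrium. We are not aware of an earlier proof that a gravastar is the minimum of such an ensemble. Section 2 sets out the theory. Section 3 derives the heat capacity and the phase diagram, and then returns to the model of Ref. [7]. Section 4 summarizes the results. We set $G=\hbar=c=k_B=1$.

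## 2. Rastall–Rainbow theory

The static line element and the field equations are [3]

$$
ds^2=-\frac{B\,d\hat t^{\,2}}{\Pi^2(\varepsilon)}+\frac{A\,d\hat x^2+\hat x^2d\Omega^2}{\Sigma^2(\varepsilon)},\qquad 
\mathcal R_{\mu\nu}-\frac\lambda2 g_{\mu\nu}\mathcal R=8\pi\mathcal T_{\mu\nu}. \tag{1}
$$

The Rainbow functions $\Pi$ and $\Sigma$ are positive and continuous, and tend to 1 as $\varepsilon\to0$. We take $\lambda>1/2$, with $\lambda=1$ giving Einstein's equations. Eliminating the scalar curvature gives [18]

$$
G_{\mu\nu}=8\pi\left(\mathcal T_{\mu\nu}-\alpha\,g_{\mu\nu}\mathcal T\right),\qquad \alpha=\frac{1-\lambda}{2(1-2\lambda)}. \tag{2}
$$

In the proper variables $t=\hat t/\Pi$ and $x=\hat x/\Sigma$, the Rainbow functions drop out of the metric. An exterior with mass parameter $\hat M$ becomes Schwarzschild spacetime of mass $M=\hat M/\Sigma$. We adopt the prescription $\varepsilon=1/(2\hat M)$ of Ref. [7]. Values of $\varepsilon$ that give the same $M$ give isometric exteriors, so the only remaining effect of the profile is the bound

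$$
M\ge M_0\equiv\inf_\varepsilon\frac1{2\varepsilon\,\Sigma(\varepsilon)}. \tag{3}
$$

For the profile $\Sigma^2=1-\gamma\varepsilon^2$ of Ref. [7], $M_0=\sqrt\gamma$. Without the Rainbow modification, $M_0=0$.

Now consider a thin layer with unit normal $n^\mu$ and induced metric $h_{\mu\nu}$. Let $\tau_{\mu\nu}$ be its tangential stress, with trace $\tau$, and let $\varpi$ be its normal stress. Since $G_{\mu\nu}n^\mu n^\nu$ contains no delta function, Eq. (2) requires

$$
\varpi=\alpha(\tau+\varpi). \tag{4}
$$

The effective tensor $\tau_{\mu\nu}-\varpi h_{\mu\nu}$ then obeys Israel's conditions [19], in agreement with Ref. [20]. For $\lambda\ne1$, a shell with no normal stress must therefore be traceless. A similar constraint is known in $f(R,T)$ gravity [21].

## 3. Thermodynamics and phase transitions of the gravastar

### 3.1. Fiducial temperature and entropy

**Setup and assumptions.** The system lies in a cavity of proper area $4\pi r^2$, whose wall is held at proper temperature $T$. We compare three families of spherical states: gravastars, Schwarzschild black holes and hot flat space. As in Refs. [8,14], we work at zero loops, so bulk radiation is neglected. The matter equations of state are written in proper variables and do not depend on $\varepsilon$.

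**A1. Interior**

The core has fixed density $\rho>0$, pressure $-\rho$ and no entropy. By Eq. (2) it is de Sitter space, with metric function $1-x^2/L^2$ and

$$
L^2=\frac{3(2\lambda-1)}{8\pi\rho}. \tag{5}
$$

**A2. Thin shell**

For a shell of areal radius $R$, define $a=\sqrt{1-R^2/L^2}$ and $b=\sqrt{1-2M/R}$. The junction conditions give the effective surface density $\sigma$ and the pressure $p_J$ needed to keep the shell static:

$$
4\pi R\sigma=a-b,\qquad 8\pi Rp_J=\frac{1+b^2}{2b}-\frac{2a^2-1}{a}. \tag{6}
$$

The shell has zero chemical potential and entropy $S=4\pi R^2s(\sigma)$. We assume that $s$ is smooth for $\sigma>0$, increasing and concave, with $s(0^+)=s(0)=0$ and $s'(0^+)=\infty$. The shell temperature is $T_s=1/s'$, and its pressure is $p=T_ss-\sigma$. This class contains every equation of state $p=w\sigma$ with $w>0$, including the stiff one.

Differentiating the shell mass $R(a-b)$ and using Eq. (6), we find

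$$
T_s\,dS=\frac{dM}{b}+8\pi R\,(p-p_J)\,dR. \tag{7}
$$

**A3. Exterior**

Let $k=\sqrt{1-2M/r}$. The quasilocal energy [22] and the shell temperature redshifted to the wall are

$$
E=r(1-k)=\frac{2M}{1+k},\qquad T_{\rm fid}=\frac{b\,T_s}{k}. \tag{8}
$$

Hot flat space has $E=S=0$, so no additive constant is left to choose. Following Refs. [9,14], we impose only the constraint, which is the first of Eqs. (6), and define

$$
F(M,R;T)=E-TS\quad\text{on}\quad K=\left\{0\le R\le\min(L,r),\ \ R^3/L^2\le2M\le R\right\}. \tag{9}
$$

Equation (7) gives

$$
\partial_MF=\frac1k\left(1-\frac{T}{T_{\rm fid}}\right),\qquad \partial_RF=-\frac{8\pi RT}{T_s}(p-p_J). \tag{10}
$$

The stationary points of $F$ are thus exactly the static solutions in thermal equilibrium with the wall.

*Closed form for the traceless shell*

The condition $\sigma=2p$ implies $p=\ell^2T_s^3/\pi$ for a constant length $\ell$. Hence

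$$
T_s^3=\frac{a-b}{8\ell^2R},\qquad S=3(\ell N)^{2/3},\qquad N\equiv R^2(a-b). \tag{11}
$$

The condition $p=p_J$ becomes $3a-1/a=(3b+1/b)/2$. With $z=b/a$ it is linear in $a^2$, and we obtain

$$
a^2=\frac{1+2z}{3z(2-z)},\qquad R^2=L^2\frac{(3z-1)(1-z)}{3z(2-z)},\qquad M=R\,\frac{(1-z)(3+z)}{3(2-z)}, \tag{12}
$$

$$
T_{\rm fid}^6=\frac{z^3(1+2z)^4(1-z)}{1728\,\ell^4L^2k^6\,(2-z)^3(3z-1)}. \tag{13}
$$

The range $1/3<z<1$ gives all static solutions with $\sigma>0$. Both $M$ and $T_{\rm fid}$ vanish as $z\to1$.

### 3.2. Stability and phase transitions

#### 3.2.1. Heat capacity

In this subsection the shell is traceless and $r\ge L$. Primes denote $d/dz$. We write

$$
Q=(1-z)(2-z),\qquad P=3-z-3z^2-14z^3+3z^4 .
$$

Equation (12) gives

$$
\mu\equiv\frac{M'}{M}=\frac1{2z(3z-1)}+\frac1{3+z}-\frac3{2Q}=\frac{P}{z(3z-1)(3+z)Q}. \tag{14}
$$

The polynomial $P$ decreases on $[0,1]$, with $P(1/2)>0>P(3/5)$. It therefore has a single root there, $z_m\approx0.514$, at which the mass reaches its maximum $M_{\max}\approx0.130L$.

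*Radial stability.* At fixed $M$ we have $\partial_RN=R\,[3a-1/a-(3b+1/b)/2]$. On a static solution,

$$
\partial_R^2N=-\left(3+\frac1{a^2}\right)\frac{1-a^2}{a}-\left(3-\frac1{b^2}\right)\frac{1-b^2}{4b}=\frac{(1-z)\,P}{a\,z^2(1+2z)(2-z)}. \tag{15}
$$

So $N$, and with it $S$, has a strict local maximum in $R$ for $z>z_m$ and a minimum for $z<z_m$.

A moving shell conserves $M$ and $4\pi R^3\sigma$, and obeys

$$
4\pi R\sigma=\sqrt{a^2+\dot R^2}-\sqrt{b^2+\dot R^2}\le a-b .
$$

It is therefore confined to the region where $N(M,R)\ge4\pi R^3\sigma$. Near a strict maximum of $N$ this region is a small interval, so the solutions with $z>z_m$ are nonlinearly stable against radial motion.

*Extrema of the temperature.* For $z\ge z_m$, Eq. (13) gives

$$
(\ln T_{\rm fid})'=g-\frac{|M'|}{r-2M},\qquad g=\frac1{z(2-z)}+\frac4{3(1+2z)}-\frac1{3(1-z)(3z-1)}. \tag{16}
$$

The first two terms of $\mu$ in Eq. (14) are positive and decreasing, and $\mu\le0$. Hence $|\mu|\le3/(2Q)$ and $\mu'<3(2z-3)/(2Q^2)$. Since $M''=M(\mu'+\mu^2)$,

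$$
|M'|\le\frac{3M}{2Q},\qquad M''<\frac{3(4z-3)M}{4Q^2}. \tag{17}
$$

At $z=3/4$ we have $R=L/3$, $M=L/12$ and $M'=-L/3$. Also, $R^2-L^2/9$ has the sign of $(3-4z)(2z-1)$. We now treat two intervals.

(i) On $[z_m,3/4]$, $M$ is concave by Eq. (17). Thus $|M'|\le L/3$ and $M\le L/6$, which gives $|M'|/(r-2M)\le1/2$. Because $R\ge L/3$ here,

$$
g=\frac4{3(1+2z)}+\frac{1-L^2/(9R^2)}{z(2-z)}\ge\frac8{15}>\frac12 .
$$

The temperature therefore increases with $z$ on this interval.

(ii) On $[3/4,1)$, we have $M\le L/12$ and $R\le L/3$. Consequently $r-2M\ge5L/6$ and $M\le\frac49L(1-z)$. Using $Q\ge1-z$ and $(4z-3)(1-z)\le1/16$ in Eq. (17), we find

$$
\frac{M''}{r-2M}+\frac{2M'^2}{(r-2M)^2}\le\left(\frac1{40}+\frac9{200}\right)\frac1{(1-z)^2}=\frac{7}{100(1-z)^2}.
$$

The first two terms of $g$ decrease, and $(6z-4)/(3z-1)^2$ increases. Therefore

$$
g'<-\frac{6z-4}{3(3z-1)^2(1-z)^2}\le-\frac{8}{75(1-z)^2}.
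$$

The left-hand sides of these two bounds add up to $(\ln T_{\rm fid})''$, which is negative because $8/75>7/100$.

It follows that $T_{\rm fid}$ has exactly one extremum on $[z_m,1)$. It is a maximum $T_1$ at some $z_1>3/4$, with mass $M_1<L/12$. The heat capacity

$$
C=\frac{dE}{dT_{\rm fid}}=\frac{M'}{k\,T_{\rm fid}\,(\ln T_{\rm fid})'} \tag{18}
$$

is positive for $z>z_1$ and negative for $z_m<z<z_1$.

These signs identify the local minima of $F$. A minimum requires $\partial_R^2N\le0$, so $z\ge z_m$. At $z_m$ the Hessian of $F$ is indefinite, since $\partial_R^2N=0$ while $\partial_M\partial_RN=(3b^2-1)/(2b^3)$ vanishes only at $z=(\sqrt5-1)/2$. For $z>z_m$ we minimize first over $R$. By Eq. (10), a minimum in $M$ then occurs exactly where $T_{\rm fid}(M)$ crosses $T$ from below.

**Result 1.** *For the traceless shell and any $r\ge L$, the static solutions form three branches:*

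- *$z_1<z<1$, the small branch: radially stable, with $C>0$;*
- *$z_m<z<z_1$: radially stable, with $C<0$;*
- *$1/3<z<z_m$: radially unstable.*

*For $0<T<T_1$, $F$ has exactly one local minimum in the interior of $K$, and it lies on the small branch. For $T\ge T_1$ it has none.*

In a very large cavity, $z_1\approx0.860$ and $T_1\approx0.326\,(\ell^2L)^{-1/3}$. At fixed $\rho$ and $\ell$, this gives $T_1\propto(2\lambda-1)^{-1/6}$, while $M_{\max}\propto(2\lambda-1)^{1/2}$. Every solution on the small branch has $R>4M$.

#### 3.2.2. Free energy

A black hole in the cavity has the energy (8) and entropy $4\pi M^2=\pi r^2(1-k^2)^2$. Hence

$$
\frac ES=\frac1{\pi r(1-k)(1+k)^2}\ge T_Y\equiv\frac{27}{32\pi r}, \tag{19}
$$

where $T_Y$ is York's temperature [8]. Equality holds at $M=4r/9$, where $E_Y=2r/3$ and $S_Y=64\pi r^2/81$. No black hole has negative free energy for $T\le T_Y$.

*General shell matter*

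We first allow any $s(\sigma)$ in our class and any $r$. Let $\mathcal B$ be the part of the boundary of $K$ on which $b=0$ or $R=\min(L,r)$. Define

$$
T_h=\inf_{\mathcal B}\frac ES,\qquad T_-=\inf_{K,\;M\ge M_0}\frac ES, \tag{20}
$$

where points with $S=0$ are omitted.

We have $\sigma\le1/(4\pi R)$, and $s(\sigma)/\sigma$ is non-increasing. Thus $S\le C_sR$, with $C_s=4\pi L\,s(1/4\pi L)$, and $F$ is continuous on the compact set $K$. Since $E\ge M$, the same bound gives

$$
T_h\ge\frac{\min(1,r^2/L^2)}{2C_s}>0 .
$$

Next, let $R\to0$ at fixed $\sigma$. Then $E=4\pi R^2\sigma+O(R^3)$, so $E/S\to\sigma/s(\sigma)$. This limit is arbitrarily small for small $\sigma$. Therefore $T_-=0$ when $M_0=0$, and $T_-\to0$ as $M_0\to0$.

For $T_-<T\le T_h$, the minimum of $F$ over $K$ with $M\ge M_0$ is attained and is negative. It cannot lie on $\mathcal B$ or on $\sigma=0$, where $F\ge0$. It thus lies in the interior of $K$, and Eq. (10) gives $p=p_J$. It also gives $T_{\rm fid}=T$, unless $M=M_0$. Combining this with Eq. (19), we obtain the following.

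**Result 2.** *Take any $\lambda>1/2$, any cavity, any Rainbow profile and any shell matter in the class above. For $T_-<T\le\min(T_h,T_Y)$, the lowest free energy among gravastars, black holes and hot flat space belongs to a static horizonless gravastar. It is either in thermal equilibrium with the wall or a remnant of mass $M_0$. This temperature range is non-empty for all sufficiently small $M_0$.*

Equation (19) shows what separates the two objects. A black hole must spend at least $T_Y$ of energy per unit entropy, whereas a light gravastar can spend arbitrarily little.

*Complete phase diagram for the traceless shell*

We now assume

$$
r\ge L,\qquad r^3\ge2\ell^2L,\qquad M_0<M_1. \tag{21}
$$

The remnant is the small-branch solution of mass $M_0$, and we denote its energy, entropy and fiducial temperature by $E_0$, $S_0$ and $T_0$. Let $F_g(T)$ and $F_b(T)$ be the minimum free energies of gravastars and of black holes with $M\ge M_0$. Both are continuous in $T$.

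*Step 1: the small branch.* Equations (11) and (12) give $T_sS=\frac32R(a-b)$, and hence, at $T=T_{\rm fid}$,

$$
F=\frac{2M}{1+k}-\frac Mk\,\frac{3(1+2z)}{2(3+z)}. \tag{22}
$$

For $3/4<z<1$, the last fraction lies between $1$ and $9/8$. Moreover, $1\le2/(1+k)\le1/k$, $M<L/12$ and $k^2>5/6$. On the whole small branch, therefore,

$$
0<-F<\frac L{12}\left(\frac98\sqrt{\frac65}-1\right)<\frac L{50}. \tag{23}
$$

*Step 2: bounds on all configurations.* We have $Ra^2\le2L/(3\sqrt3)$ and $R^2a\le2L^2/(3\sqrt3)$. On $b=0$, $S/E\le6(\ell^2Ra^2)^{1/3}$, and everywhere $S\le3(\ell R^2a)^{2/3}$. With Eq. (21), these give

$$
T_h\ge\frac1{2\sqrt3\,r}>1.03\,T_Y,\qquad S\le2^{1/3}r^2<S_Y\quad\text{on }K. \tag{24}
$$

*Step 3: the lowest gravastar.* Let $T_-<T\le T_h$, so that the minimizer lies in the interior of $K$. If its mass exceeds $M_0$, Result 1 places it on the small branch, and $T>T_0$. If its mass equals $M_0$, it maximizes $N(M_0,R)$, so it has $z\ge z_m$ and is the remnant. In that case $\partial_MF\ge0$ requires $T\le T_0$.

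By Eq. (23), $T_-\le E_0/S_0<T_0$. Just above $T_-$ the minimizer is therefore the remnant, which shows that $T_-=E_0/S_0$ whenever $T_-<T_h$. (For $M_0=0$ we set $T_-=T_0=0$.) Removing the bound $M\ge M_0$ can only lower the minimum, so Eq. (23) also gives $F_g>-L/50$ for $T\le T_h$.

*Step 4: the crossing with black holes.* For $T>T_Y$, the minimizing black hole satisfies $E-TS\le E_Y-TS_Y$. By Eq. (19) it also satisfies $E-T_YS\ge E_Y-T_YS_Y$. Subtracting gives $S\ge S_Y$.

Hence $F_b$ decreases at a rate of at least $S_Y$, while $F_g$ decreases at a rate of at most $2^{1/3}r^2$. The difference $F_b-F_g$ is strictly decreasing for $T\ge T_Y$.

If $T_-<T_Y$, this difference is positive at $T_Y$, where $F_g<0=F_b$. At $T=(1+3L/100r)\,T_Y$, which is below $T_h$, we have

$$
F_b\le\frac{2r}3\left(1-\frac T{T_Y}\right)=-\frac L{50}<F_g .
$$

So there is exactly one crossing. If instead $T_-\ge T_Y$, then $F_g(T_Y)\ge0$, and the black hole is lower at every higher temperature.

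**Result 3.** *Assume Eq. (21). If $T_-<T_Y$, there is a unique temperature $T_*$, with*

$$
\frac{27}{32\pi r}<T_*<\frac{27}{32\pi r}\left(1+\frac{3L}{100\,r}\right), \tag{25}
$$

*such that the state of lowest free energy is the one listed in Table 1. The entropy jumps at $T_-$ and at $T_*$, so both transitions are of first order. If $T_-\ge T_Y$, hot flat space passes directly to a black hole at $T_Y$. The condition $E_0/S_0=T_Y$ marks a triple point.*

**Table 1.** Equilibrium phases for $T_-<T_Y$.

| Wall temperature | State of lowest free energy |
|---|---|
| $T<T_-=E_0/S_0$ | Hot flat space (absent if $M_0=0$) |
| $T_-<T<T_*$ and $T\le T_0$ | Gravastar remnant of mass $M_0$ |
| $T_0<T<T_*$ | Small gravastar with $T_{\rm fid}=T$ |
| $T>T_*$ | Black hole with $M\ge4r/9$ |

Expanding Eq. (12) about $z=1$ gives $M\simeq2R^3/L^2$ and $N\simeq\frac34MR$. Thus $S\propto M^{8/9}$, and for $M_0\ll L$,

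$$
T_-\simeq\left(\frac{2^{14}M_0}{3^{15}\,\ell^6L^4}\right)^{1/9}\propto\gamma^{1/18}\,(2\lambda-1)^{-2/9}. \tag{26}
$$

The last form refers to the profile of Ref. [7] at fixed $\rho$ and $\ell$. For example, with $r=L$ and $\ell^2=L^2/2$, the gravastar phase exists for $L\gtrsim1.3\times10^3M_0$.

The two parameters act on $T_-$ in opposite directions. Raising $\lambda$ lowers it, while raising $\gamma$ increases it. The Rainbow modification creates the remnant, but global stability does not require it. Unlike the remnant of Ref. [7], ours is held in place by the bound (3) and has a nonzero shell temperature.

### 3.3. The earlier model for all parameters

Results 1–3 concern the exactly matched gravastar. We now take the formulas of Ref. [7] as given and solve that model as well. Let its shell radius be $\beta\hat M$ and its observer be at $\hat r$. Its Eqs. (22) and (37) give

$$
\hat T=\frac{2\lambda-1}{4\pi\beta\hat M}\sqrt{\frac{\Sigma^2(\Sigma^2-q)}{1-2\hat M/\hat r}},\qquad q=\frac{2(3\lambda-2)}{\beta(2\lambda-1)}. \tag{27}
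$$

We take $q<1$, as required for a real temperature. Write $\Sigma^2=1-u(\varepsilon)$, where $u$ is smooth for $\varepsilon>0$, $u(0)=0$, $u'>0$, and both $u$ and $\varepsilon u'$ are convex. This includes $u=\gamma\varepsilon^n$ for every $n\ge1$. The temperature first vanishes at a remnant mass $\hat M_0$, and we take $\hat r>2\hat M_0$.

With $\varepsilon=1/(2\hat M)$,

$$
\frac{d\ln\hat T^2}{d\ln\varepsilon}=2-W-\frac1{\hat r\varepsilon-1},\qquad W=\varepsilon u'\left(\frac1{1-u}+\frac1{1-q-u}\right). \tag{28}
$$

This derivative is positive exactly when $W<2$ and

$$
H(\varepsilon)\equiv\varepsilon-\frac{\varepsilon}{3-W}>\frac1{\hat r}. \tag{29}
$$

Sums and products of non-negative, increasing, convex functions have the same three properties. Hence $W$ increases convexly from $0$ to $\infty$, and $\varepsilon/(3-W)$ is strictly convex where $W\le2$. So $H$ is strictly concave there and vanishes at both ends. The set defined by Eq. (29) is therefore a single interval, which is non-empty exactly when $\hat r>r_c\equiv1/\max H$. Raising $\lambda$ raises $q$, and raising $\gamma$ raises $u$. Either change increases $W$ and shrinks the interval.

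Let $\hat S(\hat M)\ge0$ be any smooth entropy with $d\hat S/d\hat M>0$. With the energy counted from the remnant, as in Ref. [7], the free energy at bath temperature $T$ is

$$
\hat F=\int_{\hat M_0}^{\hat M}(\hat T-T)\,d\hat S-T\hat S(\hat M_0). \tag{30}
$$

On the small branch the integrand is negative, so $\hat F<0$.

For $T$ between the two extrema of $\hat T$, $\hat F$ has two local minima. Their difference $\hat F_{\rm large}-\hat F_{\rm small}$ has $T$-derivative $\hat S_{\rm small}-\hat S_{\rm large}<0$. It is positive at the lower extremum, where the large minimum merges with the barrier. It is negative at the upper one, where the small minimum does. It therefore vanishes exactly once.

**Result 4.** *The model (27) has exactly three branches if $\hat r>r_c$, and one otherwise. For $u=\gamma\varepsilon^n$, $r_c$ is proportional to $\gamma^{1/n}$ and increases with $\lambda$. The small branch lies below hot curved space, $\hat F=0$, for all parameters. When there are three branches, the small one is the global minimum exactly up to the unique temperature at which $\int_{\rm small}^{\rm large}(\hat T-T)\,d\hat S=0$. Above that temperature it is metastable.*

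This proves the central claim of Ref. [7] for all parameters, given a non-negative increasing entropy. It also shows the limits of that claim. The same argument applies to a Rainbow black hole once its energy is counted from its remnant and its entropy is non-negative. The comparison with hot curved space thus cannot distinguish the two objects, whereas Results 2 and 3 do.

**Scope and outlook.** Like Ref. [7], we treat only spherical configurations. Thin fluid shells with positive density and pressure have nonradial instabilities [23,24], and Ref. [25] finds related instabilities for ultracompact gravastars. We expect our idealized shell to have such modes and make no claim of nonradial stability. We have also left out composite states, such as a black hole inside a shell. Finally, $RT_s<1$ on the small branch below $T_*$, as for the Hawking-like shell of Ref. [7], so the equation of state should be read as phenomenological. Shells of finite thickness and one-loop corrections are natural next steps.

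## 4. Summary and conclusion

We have placed the RR gravastar in a canonical ensemble in which its energy, entropy and temperature follow from one matched geometry. For general shell matter and a sufficiently light remnant, the gravastar has lower free energy than hot flat space and all Schwarzschild black holes over a range of temperatures.

For the traceless shell, which Rastall's equations require in the absence of normal stress, we found all static solutions in closed form and proved that exactly one branch is stable. Under the conditions (21), and when $T_-<T_Y$, heating takes the system from hot flat space to a gravastar and then to a black hole. The second transition lies within 3% of York's temperature. The Rastall parameter sets the core scale, and the Rainbow profile sets the remnant mass.

We also derived the critical radius and the equal-area transition of the model of Ref. [7] for a family of Rainbow profiles.
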